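\documentclass[12pt,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\ko}{\Bbbk}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{con}[prop]{Construction}

\begin{document}

\title[Cohomology rings of locally standard actions]{Integral cohomology rings of manifolds with locally standard torus actions}
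\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology ring, with arbitrary coefficients, of every closed manifold $X$ with a locally standard torus action. Nothing is assumed about the faces of the orbit space $Q$ or about the bundle of free orbits. The answer is a Koszul complex built from the cochains of the faces, whose differential and product are twisted explicitly by the characteristic function and the Euler class. When the Euler class vanishes, the integral homology of $X$ is the direct sum of the homology groups of $Q$ with coefficients in the homology of orbits. The corresponding decomposition of cohomology is multiplicative if $2$ is invertible or the proper faces are acyclic, but not in general. For acyclic proper faces we also extend Ayzenberg's description of homology cycles, and of the relations on face classes, to an arbitrary Euler class.
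\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Consider a closed connected smooth $2n$-manifold $X$ with an action of the torus $T=T^n$ which is locally standard, that is, modeled on the coordinate action on $\mathbb{C}^n$. Up to equivariant homeomorphism, $X$ is determined by three objects \cite{Yo}. These are the orbit space $Q$, a manifold with corners with facets $F_1,\ldots,F_m$; the characteristic vectors $\lambda_i=(\lambda_{i1},\ldots,\lambda_{in})\in\Zo^n$ of the facets; and the Euler class $[c]\in H^2(Q;\Zo^n)$ of the principal bundle $Y\to Q$ which extends the bundle of free orbits. The manifold $X$ is a quotient of $Y$. The problem studied here is to find the cohomology ring of $X$ from these data.

If all faces, including $Q$, are acyclic, then $H^*(X;\Zo)\cong\Zo[S_Q]/\Theta$, where $\Zo[S_Q]$ is the face ring of the simplicial poset dual to $Q$ and $\Theta$ is generated by the linear forms $\sum_i\lambda_{ij}v_i$ \cite{DJ,MP}. Ayzenberg \cite{Ay} treated the case when $Q$ is orientable, its \emph{proper} faces are acyclic, and $[c]=0$. He showed that $H_*(X)$ is generated by face classes, spine classes and diaphragm classes, found the relations on face classes, and computed a part of the intersection product. Intersections of diaphragm classes with each other and with face classes were left without a general formula \cite[Rem.\,6.4]{Ay}. Other special cases appear in \cite{AMPZ,SS}.

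For an arbitrary $Q$ the \emph{equivariant} cohomology is known. It is the topological face ring $\bigoplus_{\alpha}H^*(F_{\supp\alpha})v^\alpha$, where $v^\alpha$ runs over the monomials in $v_1,\ldots,v_m$ and $F_I=\bigcap_{i\in I}F_i$. This was proved by Yu \cite{Yu} for $[c]=0$, and by Xiong--Zeng \cite{XZ} and Wei \cite{Wei} for nontrivial bundles. Yu also found the ordinary cohomology ring of the moment-angle manifold over $Q$. In general, however, the equivariant cohomology algebra does not determine the ordinary ring (see Section \ref{SecExamples}).

Two results on ordinary cohomology are closest to ours. If $[c]=0$, then $X$ is a homotopy colimit of tori, and its rational cohomology is described by Solomadin and Touz\'e \cite{So,ST}. The formality theorem behind this description fails over rings not containing $\mathbb{Q}$ \cite{ST}. Over $\Zo$, Franz \cite{Fr06,Fr21} computed the cohomology of smooth toric varieties and partial quotients of moment-angle complexes, and discovered that the product in the Koszul complex has to be twisted. In his setting $Q$ and all its faces are cones, so there is no Euler class.

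We solve the problem with no restrictions. Let $\ko$ be a commutative ring. Triangulate $Q$, represent the Euler class by a simplicial cocycle $c=(c_1,\ldots,c_n)$, and put $\A=\bigoplus_\alpha C^*(F_{\supp\alpha};\ko)\,v^\alpha$, $\deg v_i=2$.

\begin{thm}\label{thmRing}
For every $X$ and every $\ko$ there is an isomorphism of graded algebras
\[
H^*(X;\ko)\cong H\bigl(\A\otimes\Lambda[u_1,\ldots,u_n],\,d,\,*\bigr),\qquad \deg u_j=1.
\]
The differential $d$ and the product $*$ are given in terms of $\lambda$ and $c$ by the explicit formulas of Constructions \ref{conDataA}, \ref{conDiff} and \ref{conProd}. In particular,
\[
du_j=c_j+\sum_i\lambda_{ij}v_i,\qquad
u_j*u_j=-\binom{c_j}{2}-\sum_i\binom{\lambda_{ij}}{2}v_i,
\]
where $\binom{c_j}{2}$ is the cochain $\sigma\mapsto\binom{c_j(\sigma)}{2}$.
\end{thm}

This complex has finite rank in each degree. For a trivial bundle it simplifies considerably. Let $\Hc^q$ and $\Hc_q$ be the coefficient systems on $Q$ formed by the $q$-th cohomology and homology of the orbits with coefficients in $\ko$.

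\begin{thm}\label{thmBigraded}
Suppose that $[c]=0$.
\begin{enumerate}
\item For every $Q$ and every $\ko$,
\[
H^r(X;\ko)\cong\bigoplus_{p+q=r}H^p(Q;\Hc^q),\qquad
H_r(X;\ko)\cong\bigoplus_{p+q=r}H_p(Q;\Hc_q).
\]
\item If $2$ is invertible in $\ko$, or if the proper faces of $Q$ are acyclic, then $H^*(X;\ko)$ is isomorphic as a graded algebra to $\bigoplus_{p,q}H^p(Q;\Hc^q)$ with its natural cup product.
\end{enumerate}
\end{thm}

Acyclicity is always understood over $\Zo$. Part (2) gives the whole integral intersection ring in the setting of \cite{Ay}. It is false if both of its hypotheses are dropped.

The third theorem removes the triviality of the bundle from the geometric part of \cite[Th.\,1]{Ay}. Let $Y_k\subset Y$ be the preimage of the union of faces of dimension at most $k$. Let $X_F\subset X$ be the submanifold over a face $F$, and $\Face_r\subset H_r(X;\Zo)$ the span of the classes $[X_F]$ of dimension $r$. Thus $\Face_r=0$ for odd $r$.

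\begin{thm}\label{thmCycles}
Suppose that $Q$ is orientable and its proper faces are acyclic. The Euler class is arbitrary, and the coefficients are integers. Let $0\leqslant r\leqslant 2n$ and $k=\lfloor r/2\rfloor$.
\begin{enumerate}
\item Every class in $H_r(X)$ is the image of a relative cycle of $Y$ modulo $Y_{k-1}$, and
\[
H_r(X)/\Face_r\cong\im\bigl(H_r(Y,Y_{k-1})\to H_r(Y,Y_k)\bigr).
\]
\item If $k\leqslant n-2$, then $\Face_{2k}\cong(\Zo[S_Q]/\Theta)_{2(n-k)}/W_k$. The subgroup $W_k$ lies in the socle. It is isomorphic to the image of the connecting homomorphism $H_{2k+1}(Y,Y_k)\to H_k(\dd Q)\otimes H_k(T)$.
\item The relations on the classes $[X_{F_i}]$ are exactly $\sum_i\langle\chi,\lambda_i\rangle[X_{F_i}]=0$, where $\chi\in H^1(T)$ satisfies $\langle\chi,[c]\rangle=0$ in $H^2(Q)$.
\item The classes of proper faces span an ideal for the intersection product.
\end{enumerate}
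\end{thm}

Section \ref{SecPrelim} fixes notation and recalls what is needed from \cite{Ay}. Section \ref{SecComput} contains identities for simplicial cochains. In Section \ref{SecKoszul} we construct the twisted Koszul complex and show that it computes the cohomology ring of any principal torus bundle. Theorems \ref{thmRing}, \ref{thmBigraded} and \ref{thmCycles} are proved in Sections \ref{SecRing}, \ref{SecBigraded} and \ref{SecCycles}. The examples of Section \ref{SecExamples} show that the twisting cannot be removed, that the Euler class changes the relations on face classes, and that face classes need not span a direct summand.

\section{Preliminaries and earlier results}\label{SecPrelim}

\subsection{Characteristic data}

Put $N=H_1(T;\Zo)=\Zo^n$, and let $M=H^1(T;\Zo)$ be the dual lattice with the dual basis $u_1,\ldots,u_n$. We write $\Lambda^*=H^*(T;\ko)=\Lambda[u_1,\ldots,u_n]$ and $\Lambda_*=H_*(T;\Zo)$. For $S=\{s_1<\ldots<s_q\}\subset[n]$ put $u_S=u_{s_1}\cdots u_{s_q}$.

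The faces of $Q$ are the components of the sets $F_I$, $I\subset[m]$, where $F_\emptyset=Q$. Local standardness means that
\begin{equation}\label{eqStar}
\text{if } F_I\neq\emptyset,\text{ then the vectors }\lambda_i,\ i\in I,\text{ form a part of a basis of }N.
\end{equation}
These vectors span a subtorus $T_I\subset T$, and their annihilator is denoted by $M_I\subset M$. For a subset $\sigma\subset Q$ put $I(\sigma)=\{i\mid\sigma\subset F_i\}$. The space $X$ is obtained from $Y$ by dividing the fiber over each point $x$ by $T_{I(x)}$ \cite{Yo}. Let $f\colon Y\to X$ be the quotient map. The union of faces of dimension at most $k$ is denoted by $Q_k$, and its preimages by $Y_k$ and $X_k$. They are empty for $k<0$, and $\dim X_k\leqslant 2k$.

Fix a triangulation of $Q$ in which all faces are full subcomplexes \cite{Jo}, and order its vertices. This is the only use of smoothness. We regard $Q$ as a simplicial set. Chains and cochains of simplicial sets are normalized, and the coefficients of cochains are in $\ko$ unless stated otherwise. Denoting the faces of a simplex by their vertices, we use the conventions
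\[
(\delta a)(0,\ldots,r)=\sum_i(-1)^ia(0,\ldots,\hat{\imath},\ldots,r),\qquad
(ab)(0,\ldots,r)=a(0,\ldots,p)\,b(p,\ldots,r),
\]
where $p=|a|$ is the degree of $a$. Commutators and derivations are graded.

\subsection{Cochains of faces}

\begin{con}
The differential graded algebra (dga) $\A=\bigoplus_\alpha C^*(F_{\supp\alpha})v^\alpha$ has the differential $\delta(av^\alpha)=(\delta a)v^\alpha$ and the product $av^\alpha\cdot bv^\beta=(ab)v^{\alpha+\beta}$, where $a$ and $b$ are first restricted to $F_{\supp(\alpha+\beta)}$. Equivalently, an element of $\A$ is a cochain whose value on a simplex $\sigma$ lies in $\ko[v_i\mid i\in I(\sigma)]$. The elements $v_i=1_{F_i}v_i$ are central cocycles, so $\A$ is an algebra over $R=\ko[v_1,\ldots,v_m]$.
\end{con}

\begin{con}
For a simplex $\sigma$ put
\[
\Hc^q(\sigma)=H^q(T/T_{I(\sigma)};\ko)=\Lambda^qM_{I(\sigma)}\otimes\ko\subset\Lambda^q.
\]
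If $\tau\subset\sigma$, then $\Hc^q(\tau)\subset\Hc^q(\sigma)$. Hence the cochains whose value on each $\sigma$ lies in $\Hc^*(\sigma)$ form a bigraded sub-dga $\Lc\subset C^*(Q)\otimes\Lambda^*$. Its cohomology is the algebra $\bigoplus H^p(Q;\Hc^q)$. Dually, $H_p(Q;\Hc_q)$ is computed from the chains $\sum\sigma\otimes\omega_\sigma$ with $\omega_\sigma\in H_q(T/T_{I(\sigma)};\ko)$.
\end{con}

Let $\iota_i\colon\Lambda^*\to\Lambda^{*-1}$ be the contraction with $\lambda_i$.

\begin{lemma}\label{lemKoszul}
If $F_I\neq\emptyset$, then the inclusion of $\Lambda^*M_I\otimes\ko$ in the complex $\bigl(\ko[v_i\mid i\in I]\otimes\Lambda^*,\ \sum_{i\in I}v_i\iota_i\bigr)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eqStar}, a change of basis turns the complex into the tensor product of $\Lambda^*M_I$ and the Koszul resolution of $\ko$ over $\ko[v_i\mid i\in I]$.
\end{proof}

\subsection{Acyclic proper faces}\label{subsecAcyclic}

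Suppose that $Q$ is orientable and its proper faces are acyclic. Then they are homology cells, and they form a basis of a chain complex $C_*$ computing $H_*(\dd Q;\Zo)$. The group
\[
V_k=\bigoplus_{\dim F=k}H_k(F,\dd F;\Zo)\otimes H_k(T/T_{I(F)};\Zo)
\]
has the basis $[X_F]$, oriented by means of the vectors $\lambda_i$ as in \cite[\S3]{Ay}. Let $\varrho\colon C_k\otimes\Lambda_k\to V_k$ be the projection, and $v_F\in\Zo[S_Q]$ the generator corresponding to $F$. The socle of $\Zo[S_Q]/\Theta$ is the annihilator of $v_1,\ldots,v_m$. The next statement involves only $Q$ and $\lambda$.

\begin{prop}[{\cite[Prop.\,4.3, Th.\,2, Rem.\,8.5]{Ay}}]\label{propAy}
Let $k\leqslant n-2$.
\begin{enumerate}
\item The map $[X_F]\mapsto v_F$ identifies $V_k/\varrho(\dd C_{k+1}\otimes\Lambda_k)$ with $(\Zo[S_Q]/\Theta)_{2(n-k)}$.
\item The map $\varrho$ induces an embedding of $H_k(\dd Q)\otimes\Lambda_k$ in the socle of $\Zo[S_Q]/\Theta$.
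\end{enumerate}
\end{prop}

\begin{rem}
In \cite{Ay} part (1) is obtained by counting dimensions over fields. Here is a direct argument over $\Zo$. By \cite[Lm.\,3.3]{Ay}, the subgroup $\varrho(\dd C_{k+1}\otimes\Lambda_k)$ is spanned by the sums $\sum_F\langle\chi,\lambda_{i(F)}\rangle[X_F]$. Here $F$ runs over the facets of a $(k+1)$-dimensional face $G$, $\chi\in M_{I(G)}$, and $I(F)=I(G)\cup\{i(F)\}$. Let $\chi\in M$ act on $\Zo[S_Q]$ as $\sum_i\langle\chi,\lambda_i\rangle v_i$. The filtration of $\Zo[S_Q]$ by codimension of faces has as its quotients direct sums of the cyclic modules $v_G\Zo[v_i\mid i\in I(G)]\cong\Sym(M/M_{I(G)})$. Therefore the $\Sym M$-module $\Zo[S_Q]$ is presented by the generators $v_G$ and the relations $\chi v_G=\sum_F\langle\chi,\lambda_{i(F)}\rangle v_F$, $\chi\in M_{I(G)}$. Tensoring with $\Zo$ over $\Sym M$ gives (1).
\end{rem}

\section{Computations with cochains}\label{SecComput}

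\subsection{Derivations defined by $2$-cochains}

Let $B$ be a simplicial set. For a $2$-cochain $\xi$ and a $3$-cochain $\zeta$ define operators of degrees $1$ and $2$ by
\begin{align*}
(D_\xi a)(0,\ldots,r)&=\sum_{i=1}^{r-1}(-1)^{i-1}\xi(i-1,i,i+1)\,a(0,\ldots,i-1,i+1,\ldots,r),\\
(E_\zeta a)(0,\ldots,r)&=\sum_{i=1}^{r-2}\zeta(i-1,i,i+1,i+2)\,a(0,\ldots,i-1,i+2,\ldots,r).
\end{align*}
They are natural in $B$ and preserve normalized cochains. Up to sign, $D_\xi a$ is Steenrod's product $a\cup_1\xi$. For a $2$-cochain $\eta$ we have
\begin{equation}\label{eqDtwo}
(D_\xi\eta)(0123)=\xi(012)\eta(023)-\xi(123)\eta(013).
\end{equation}

\begin{lemma}\label{lemD}
The operator $D_\xi$ is a derivation of $C^*(B)$, and
\[
[D_\xi,D_\eta]=E_{D_\xi\eta+D_\eta\xi},\qquad D_\xi^2=E_{D_\xi\xi},\qquad
[\delta,D_\xi]=E_{\delta\xi}+[\xi,\,\cdot\,].
\]
\end{lemma}

\begin{proof}
In $D_\xi(ab)$ the terms with $i\leqslant|a|$ give $(D_\xi a)b$, and the others give $(-1)^{|a|}aD_\xi b$.

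Each term of $D_\xi D_\eta a$ omits two inner vertices $i<l$. Write $\xi_i=\xi(i-1,i,i+1)$. If $l>i+1$, the total coefficient is $(-1)^{i+l}(\eta_i\xi_l-\xi_i\eta_l)$, which is alternating in $\xi,\eta$. If $l=i+1$, it is $(D_\xi\eta)(i-1,i,i+1,i+2)$. This proves the first two formulas, for non-normalized cochains as well.

On non-normalized cochains $\delta=\delta'-D_{\mathbf 1}+\delta''$, where $\mathbf 1$ is the constant $2$-cochain, and $\delta'$, $\delta''$ are the first and the last terms of $\delta$. By \eqref{eqDtwo}, $D_{\mathbf 1}\xi+D_\xi\mathbf 1=-\delta\xi$, so $[-D_{\mathbf 1},D_\xi]=E_{\delta\xi}$. In $[\delta',D_\xi]a$ all terms cancel except the one with $i=1$, which is $\xi a$. In $[\delta'',D_\xi]a$ only the term with $i=r-1$ remains, and it equals $-a\xi$.
\end{proof}

\subsection{Twisting data}

\begin{defin}
Twisting data on a dga $(A,\delta)$ consist of cocycles $z_j\in A^2$, elements $w_{jl}\in A^2$, and derivations $D_j$, $D_{jl}$ of degree $1$, for $1\leqslant l\leqslant j\leqslant n$, such that
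\begin{align}
[\delta,D_j]&=[z_j,\,\cdot\,],\label{eqT1}\\
\delta w_{jl}&=\begin{cases}D_jz_l+D_lz_j,&l<j,\\ D_jz_j,&l=j,\end{cases}\label{eqT2}\\
[\delta,D_{jl}]-[w_{jl},\,\cdot\,]&=\begin{cases}D_jD_l+D_lD_j,&l<j,\\ D_j^2,&l=j.\end{cases}\label{eqT3}
\end{align}
A morphism is a dga map preserving these elements and commuting with these derivations.
\end{defin}

Define functions $\varphi_{jl}\colon N\to\Zo$ by $\varphi_{jl}(x)=x_jx_l$ for $l<j$, and $\varphi_{jj}(x)=\binom{x_j}{2}$. A function on $N$ is applied to an $N$-valued cochain simplex by simplex. The resulting cochains, and identity \eqref{eqT2} for them, are taken from Franz \cite[\S3]{Fr21}.

\begin{prop}\label{propData}
Let $z=(z_1,\ldots,z_n)\in C^2(B;N)$ be a cocycle. Then $z_j$, $w_{jl}=\varphi_{jl}(z)$, $D_j=D_{z_j}$ and $D_{jl}=D_{w_{jl}}$ are twisting data on $C^*(B)$. They are natural in $(B,z)$ and vanish if $z=0$.
\end{prop}

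\begin{proof}
Given a $3$-simplex, put $x=z(012)$, $y=z(023)$, $x'=z(123)$, $y'=z(013)$. Then $x+y=x'+y'$. With $\beta(x,y)=\varphi_{jl}(x+y)-\varphi_{jl}(x)-\varphi_{jl}(y)$ we obtain
\[
(\delta w_{jl})(0123)=\beta(x,y)-\beta(x',y').
\]
Since $\beta(x,y)$ equals $x_jy_l+x_ly_j$ for $l<j$ and $x_jy_j$ for $l=j$, formula \eqref{eqDtwo} gives \eqref{eqT2}. Now \eqref{eqT1} and \eqref{eqT3} follow from Lemma \ref{lemD}.
\end{proof}

\begin{con}\label{conDataA}
On the algebra $\A$ put
\[
z_j=c_j+\sum_i\lambda_{ij}v_i,\qquad w_{jl}=\varphi_{jl}(c)+\sum_i\varphi_{jl}(\lambda_i)v_i,
\]
\[
D_j(av^\alpha)=(D_{c_j}a)v^\alpha,\qquad D_{jl}(av^\alpha)=(D_{\varphi_{jl}(c)}a)v^\alpha.
\]
These are twisting data by Proposition \ref{propData}, because the $v_i$ are central cocycles annihilated by all $D_j$ and $D_{jl}$.
\end{con}

\begin{rem}\label{remHalf}
If $2$ is invertible in $\ko$, one may take $\varphi_{jj}(x)=x_j^2/2$ instead. This does not change $\beta$, and the proof of Theorem \ref{thmRing} below applies to this choice too.
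\end{rem}

\section{The twisted Koszul complex}\label{SecKoszul}

\subsection{Differential and product}

Let $A$ be a dga with twisting data. Let $K(A)=A\otimes\Lambda^*$ be the free left $A$-module with the basis $u_S$, and let $K_r$ be the submodule spanned by $u_S$ with $S\subset\{r,\ldots,n\}$. Thus $A=K_{n+1}\subset\ldots\subset K_1=K(A)$. An element $a\in A$ also denotes the operator of left multiplication by $a$.

\begin{con}\label{conDiff}
Define $U_r\colon K_{r+1}\to K_r$ by
\[
U_r(au_S)=(-1)^{|a|}au_ru_S+(D_ra)u_S.
\]
This map is injective, and $K_r=K_{r+1}\oplus U_rK_{r+1}$ as a $\ko$-module. Since $D_r$ is a derivation, $[U_r,a]=D_ra$. Put $d=\delta$ on $A$, and extend $d$ from $K_{r+1}$ to $K_r$ by
\[
d(U_ry)=z_ry-U_r\,dy,\qquad y\in K_{r+1}.
\]
\end{con}

\begin{lemma}\label{lemDiff}
We have $d^2=0$ and $[d,a]=\delta a$. If a morphism $A\to A'$ is a quasi-isomorphism, then so is $K(A)\to K(A')$.
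\end{lemma}

\begin{proof}
Assume both identities on $K_{r+1}$. Then $z_r$ is a chain map on $K_{r+1}$ and $K_r$ is its mapping cone. This gives $d^2=0$ on $K_r$ and, by induction, the last assertion. On $K_{r+1}$ we have $[U_r,d]=z_r$. The Jacobi identity and \eqref{eqT1} give the equality of maps $K_{r+1}\to K_r$
\[
[U_r,[d,a]]=[z_r,a]-\delta D_ra=D_r\delta a=[U_r,\delta a].
\]
So $[d,a]-\delta a$ vanishes on $K_{r+1}$ and commutes with $U_r$. Hence it vanishes on $K_r$.
\end{proof}

\begin{con}\label{conProd}
Put $\bar D_{jl}(au_S)=(D_{jl}a)u_S$ and
\[
\Gamma_{jl}=d\bar D_{jl}+\bar D_{jl}d-w_{jl}.
\]
These operators preserve every $K_r$. Define an operator $L_j$ of degree $1$ first on $K_j$, and then successively on $K_{j-1},\ldots,K_1$, by
\begin{align*}
L_jy=U_jy,\qquad L_j(U_jy)&=\Gamma_{jj}y, && y\in K_{j+1},\\
L_j(U_ry)&=-U_rL_jy+\Gamma_{jr}y, && y\in K_{r+1},\ r<j.
\end{align*}
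The product on $K(A)$ is
\[
(au_S)*y=a\,L_{s_1}\cdots L_{s_q}y,\qquad S=\{s_1<\ldots<s_q\}.
\]
\end{con}

For example,
\begin{gather*}
d(u_1u_2)=z_1u_2-z_2u_1-D_1z_2,\qquad u_j*a=(-1)^{|a|}au_j+D_ja,\\
u_j*u_j=-w_{jj},\qquad u_2*u_1=-u_1u_2-w_{21}.
\end{gather*}
The product has the unit $1$ and is preserved by morphisms. If the twisting data vanish, $K(A)$ is the tensor product of dgas $A\otimes\Lambda^*$. In general we do not claim that $*$ is associative before passing to cohomology.

Koszul differentials corrected by iterated $\cup_1$-products go back to Gugenheim and May \cite{GM}. The rule for $u_j*a$ is the one in the product of Kadeishvili and Saneblidze \cite{KS} on the one-sided bar construction. The operators $\Gamma_{jl}$ are what allows us to multiply inside the Koszul complex itself.

\begin{lemma}\label{lemL}
On $K(A)$ we have $[L_j,a]=D_ja$ and $[d,L_j]=z_j$.
\end{lemma}

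\begin{proof}
Since $[\bar D_{jl},a]=D_{jl}a$, Lemma \ref{lemDiff} gives
\[
[d,\Gamma_{jl}]=-\delta w_{jl},\qquad [\Gamma_{jl},a]=[\delta,D_{jl}]a-[w_{jl},a].
\]
The right-hand sides are computed by \eqref{eqT2} and \eqref{eqT3}.

Both identities of the lemma hold on $K_{j+1}$, where $L_j=U_j$. There we also have $L_j^2=\Gamma_{jj}$, so on $K_{j+1}$
\begin{align*}
[L_j,[L_j,a]]&=[\Gamma_{jj},a]=D_j^2a=[L_j,D_ja],\\
[L_j,[d,L_j]]&=-[d,\Gamma_{jj}]=D_jz_j=[L_j,z_j].
\end{align*}
Thus the operators $[L_j,a]-D_ja$ and $[d,L_j]-z_j$ vanish also on $L_jK_{j+1}$, hence on $K_j$.

Now let $r<j$ and assume the identities on $K_{r+1}$. On this submodule $[U_r,L_j]=\Gamma_{jr}$, and therefore
\begin{align*}
[U_r,[L_j,a]]&=[\Gamma_{jr},a]-D_jD_ra=D_rD_ja=[U_r,D_ja],\\
[U_r,[d,L_j]]&=[z_r,L_j]-[d,\Gamma_{jr}]=-D_jz_r+\delta w_{jr}=D_rz_j=[U_r,z_j].
\end{align*}
So the identities hold on $U_rK_{r+1}$, hence on $K_r$.
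\end{proof}

\begin{prop}
We have $d(x*y)=dx*y+(-1)^{|x|}x*dy$. Hence $*$ induces a product in $H(K(A))$.
\end{prop}

\begin{proof}
For $x\in A$ this is Lemma \ref{lemDiff}. Assume the formula for $x\in K_{r+1}$. The identity $[L_r,a]=D_ra$ shows that $(U_rx)*y=L_r(x*y)$ for all such $x$. Therefore
\begin{align*}
d\bigl((U_rx)*y\bigr)&=z_r(x*y)-L_r\bigl(dx*y+(-1)^{|x|}x*dy\bigr)\\
&=(z_rx-U_rdx)*y+(-1)^{|x|+1}(U_rx)*dy,
\end{align*}
which is the formula for $U_rx$.
\end{proof}

\subsection{Principal torus bundles}

Let $\Eb$ and $\Bb$ be the simplicial abelian groups whose $p$-simplices are, respectively, the integral $1$-cochains and $2$-cocycles on $\Delta^p$. Then $\Eb$ is contractible, $\Bb$ is a $K(\Zo,2)$, the map $\delta\colon\Eb\to\Bb$ is a Kan fibration, and maps to $\Bb$ are the same as integral $2$-cocycles \cite[\S\S23, 24]{May}. For a cocycle $z\colon B\to\Bb^n$ put
\[
P(B,z)=\{(b,\gamma)\in B\times\Eb^n\mid z(b)+\delta\gamma=0\}.
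\]
This is the homotopy fiber of $z$. So it has the homotopy type of the principal $T$-bundle over $|B|$ with the Euler class $[z]$. Let $K(B,z)$ be the complex $K(C^*(B))$ for the data of Proposition \ref{propData}.

\begin{prop}\label{propBundle}
There is a natural isomorphism of algebras $H(K(B,z))\cong H^*(P(B,z))$.
\end{prop}

\begin{proof}
On $B'=B\times\Eb^n$ consider the cocycle $z'=z+\delta\gamma$. It restricts to $z$ on $B\times0$ and to zero on $P=P(B,z)$. We obtain natural chain maps preserving products,
\[
K(B,z)\longleftarrow K(B',z')\longrightarrow K(P,0)=C^*(P)\otimes\Lambda^*\longrightarrow C^*(P),
\]
where the last map sends all $u_j$ to zero. The left arrow is a quasi-isomorphism by Lemma \ref{lemDiff}. We must prove the same for the composition $\varepsilon$ of the other two.

We may assume that $B$ is a Kan complex. Indeed, $z$ extends over a Kan replacement of $B$, and this changes $B'$ and $P$ by weak equivalences. Now $z'\colon B'\to\Bb^n$ is a Kan fibration, being the composition of the fibrations $B'\to B\times\Bb^n\to\Bb^n$. Let $P_r\subset B'$ be given by $z'_r=\ldots=z'_n=0$. Then $P_{n+1}=B'$, $P_1=P$, and $z_r'\colon P_{r+1}\to\Bb$ is a fibration with the fiber $P_r$. The map
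\begin{equation}\label{eqThom}
C^{*-2}(P_{r+1})\to C^*(P_{r+1},P_r),\qquad a\mapsto z'_ra,
\end{equation}
is a quasi-isomorphism. Indeed, on the second pages of the Serre spectral sequences it is the multiplication by the generator, $H^{*-2}(\mathbb{CP}^\infty;H^*(P_r))\to H^*(\mathbb{CP}^\infty,\mathrm{pt};H^*(P_r))$, which is bijective.

Let $\varepsilon_r\colon K_r\to C^*(P_r)$ be the chain map which restricts to $P_r$ and sends all $u_j$ to zero. Then $\varepsilon_{n+1}$ is the identity and $\varepsilon_1=\varepsilon$. Suppose that $\varepsilon_{r+1}$ is a quasi-isomorphism. It commutes with left multiplication by $z_r'$, so it induces a quasi-isomorphism from $K_r$ to the cone of $z'_r$ acting on $C^*(P_{r+1})$. By \eqref{eqThom}, the map from this cone to $C^*(P_r)$ given by $(a,a')\mapsto a|_{P_r}$ is a quasi-isomorphism. The composition is $\varepsilon_r$, because $D_r=0$ on $P_r$. The claim follows by induction.
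\end{proof}

\section{The cohomology ring of $X$}\label{SecRing}

\subsection{A free model of the action}

The next space is the usual model of the Borel construction, cf.\ \cite{DJ,Yu,Wei}.

\begin{con}
Let $\Bb^I\subset\Bb^m$ be the product of the factors indexed by $I$, and put
\[
B_Q=\bigcup_{I\subset[m]}F_I\times\Bb^I\subset Q\times\Bb^m,\qquad z=c+\sum_i\lambda_it_i\in C^2(B_Q;N),
\]
where $t_i$ is the tautological cocycle of the $i$-th factor $\Bb$.
\end{con}

\begin{lemma}\label{lemModel}
The manifold $X$ is homotopy equivalent to $|P(B_Q,z)|$.
\end{lemma}

\begin{proof}
Let $\mathcal E\to|\Bb|$ be the circle bundle with the tautological Euler class. Its total space is contractible; fix a point in it over the base point. The vectors $\lambda_i$ define a homomorphism $\lambda\colon T^m\to T$. Let $T^m$ act on $Y\times\mathcal E^m$ by $g(y,e)=(\lambda(g)^{-1}y,ge)$. The quotient is a principal $T$-bundle over $Q\times|\Bb|^m$. Restricting to the two factors, we see that its Euler class is $[c]+\sum\lambda_i[t_i]$. So its part $\mathcal P$ over $|B_Q|$ is homotopy equivalent to $|P(B_Q,z)|$.

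The space $\mathcal P$ is the union of the subspaces $Y|_{F_I}\times_{T^I}\mathcal E^I$, where $T^I\subset T^m$ is the coordinate subtorus. The maps $[y,e]\mapsto f(y)$ on these subspaces agree and define an equivariant map $\mathcal P\to X$. Build $Q$ by adding one simplex $\sigma$ at a time, and put $I=I(\sigma)$. At this step $Y|_\sigma\times_{T^I}\mathcal E^I$ is attached to the part of $\mathcal P$ already built, and $(Y|_\sigma)/T^I$ to that of $X$, both along their parts over $\dd\sigma$. By \eqref{eqStar}, $T^I$ acts freely on $Y$. Hence the map between the attached spaces is a bundle with the contractible fiber $\mathcal E^I$, and so is its part over $\dd\sigma$. By the gluing lemma, $\mathcal P\to X$ is a homotopy equivalence.
\end{proof}

\subsection{Reduction to the cochains of faces}

We use divided powers in the chains of $\Bb$, as in the formality theorem of Gugenheim and May \cite{GM}; see also \cite{Fr06,Fr21}.

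\begin{con}
Let $S^2=\Delta^2/\dd\Delta^2$, and let $x\colon S^2\to\Bb$ be the cocycle with value $1$. For a monomial $v^\alpha$ and a $p$-simplex $\sigma$ of $F_{\supp\alpha}$ consider the map
\[
\Delta^p\times(S^2)^{\alpha_1}\times\ldots\times(S^2)^{\alpha_m}\to B_Q.
\]
Its component in $Q$ is $\sigma$, and its component in the $i$-th factor $\Bb$ is the sum of the maps $x$ on the $i$-th group of spheres. Take the image of the shuffle product of the fundamental chains. Permutations of spheres within the groups act freely on the shuffles, preserving their signs and their images. So the image is divisible by $\alpha!=\prod\alpha_i!$. Denote the quotient by $\sigma\times x^{[\alpha]}\in C_{p+2|\alpha|}(B_Q;\Zo)$, and define
\[
\Phi\colon C^*(B_Q)\to\A,\qquad \Phi(a)=\sum_\alpha a_\alpha v^\alpha,\qquad a_\alpha(\sigma)=a(\sigma\times x^{[\alpha]}).
\]
\end{con}

\begin{prop}\label{propPhi}
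The map $\Phi$ is a quasi-isomorphism of dgas. It is a morphism from the twisting data of $(B_Q,z)$ to those of Construction \ref{conDataA}.
\end{prop}

\begin{proof}
Identities between integral chains may be checked after multiplication by $\alpha!$, that is, on shuffle products.

(1) The shuffle map is a morphism of differential coalgebras \cite[(17.6)]{EM}, and the fundamental chain of $S^2$ is a primitive cycle of even degree. Hence $\dd(\sigma\times x^{[\alpha]})=\dd\sigma\times x^{[\alpha]}$. Moreover, if $\sum\sigma'\otimes\sigma''$ is the Alexander--Whitney diagonal of $\sigma$, then that of $\sigma\times x^{[\alpha]}$ is
\[
\sum_{\alpha'+\alpha''=\alpha}\sum(\sigma'\times x^{[\alpha']})\otimes(\sigma''\times x^{[\alpha'']}).
\]
So $\Phi$ is a map of dgas.

(2) The same formula shows that the $s$-th power of the tautological cocycle takes the value $1$ on $x^{[s]}$. Thus the cycles $x^{[\alpha]}$ with $\supp\alpha\subset I$ form a basis of $H_*(\Bb^I;\Zo)$. Filter the chain map $\bigoplus_\alpha C_{*-2|\alpha|}(F_{\supp\alpha};\Zo)\to C_*(B_Q;\Zo)$, $\sigma\mapsto\sigma\times x^{[\alpha]}$, by the skeleta of the triangulation. On the quotients it induces the K\"unneth isomorphisms for the pairs $(\sigma,\dd\sigma)\times\Bb^{I(\sigma)}$. It is therefore a quasi-isomorphism of free complexes, and its $\ko$-dual $\Phi$ is a quasi-isomorphism.

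(3) Let $\varphi\colon N\to\Zo$ be any function with $\varphi(0)=0$. Evaluating on the chains $\sigma\times x^{[\alpha]}$ of degree $2$, we get $\Phi(\varphi(z))=\varphi(c)+\sum_i\varphi(\lambda_i)v_i$. So $\Phi$ preserves the elements $z_j$ and $w_{jl}$.

(4) It remains to show that $\Phi D_{\varphi(z)}=D_{\varphi(c)}\Phi$. For the transposed operators on chains this reads
\begin{equation}\label{eqDshuffle}
D^t_{\varphi(z)}(\sigma\times x^{[\alpha]})=(D^t_{\varphi(c)}\sigma)\times x^{[\alpha]}.
\end{equation}
A simplex of the shuffle product is a lattice path with $p$ steps in the direction of $\Delta^p$ and two steps in the direction of each sphere. The $i$-th term of $D^t_{\varphi(z)}$ deletes the $i$-th vertex of the path. Its coefficient is $(-1)^{i-1}\varphi(z(\tau))$, where $\tau$ is the triangle formed by the two steps adjacent to this vertex. There are three cases.

If the two steps have different directions, all projections of $\tau$ are degenerate. Then $z(\tau)=0$ and the term vanishes.

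If both steps belong to one sphere, the remaining simplex projects to the base point of this sphere, and the merged step is constant in the other factors. This simplex is degenerate.

If both steps belong to $\Delta^p$ and meet over its vertex $l$, then $z(\tau)=c(l-1,l,l+1)$. Deleting the vertex gives a bijection between such paths and all paths for the $l$-th face of $\sigma$. There are $i-l$ steps in the spheres before the deleted vertex, so the sign of the shuffle changes by $(-1)^{i-l}$. Since $(-1)^{i-1}(-1)^{i-l}=(-1)^{l-1}$, these terms add up to the $l$-th term on the right of \eqref{eqDshuffle}.

The identities in (3) and (4) are linear in $\varphi$, so they also cover Remark \ref{remHalf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRing}]
Lemma \ref{lemModel} and Proposition \ref{propBundle} give an isomorphism of algebras $H^*(X;\ko)\cong H(K(B_Q,z))$. By Proposition \ref{propPhi} and Lemma \ref{lemDiff}, $\Phi$ induces a quasi-isomorphism $K(B_Q,z)\to K(\A)$ preserving products.
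\end{proof}

\begin{rem}
Since $\mathcal P$ is a free $T$-space with the quotient $|B_Q|$, we also recover the isomorphism $H_T^*(X)\cong H(\A)$ of \cite{Yu,XZ,Wei}. The inclusion $\A\subset K(\A)$ induces the map $H^*_T(X)\to H^*(X)$. For a face $F$, the cocycle $1_F\prod_{i\in I(F)}v_i$ vanishes on the subcomplex spanned by the vertices outside $F$, and $X\setminus X_F$ deformation retracts equivariantly onto the preimage of this subcomplex. So its class is a multiple of the equivariant Thom class of $X_F$. Restriction to an orbit over a vertex of $F$ shows that the multiple is $\pm1$. This locates the face classes in $K(\A)$.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thmRing} uses only that $Q$ is a finite simplicial complex with subcomplexes $F_i$ satisfying \eqref{eqStar}. So it applies to locally standard actions with $\dim X\neq2n$ as well. For the cone dual to a simplicial poset it gives, up to sign conventions, the twisted product of \cite{Fr21}.
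\end{rem}

\section{The bigrading for a trivial bundle}\label{SecBigraded}

In this section $c=0$ and $\K=K(\A)$. All $D_j$ and $D_{jl}$ vanish, so
\[
d(au_S)=(\delta a)u_S+(-1)^{|a|}\sum_iav_i\,\iota_iu_S,\qquad \Gamma_{jl}=-w_{jl}\in R.
\]
Construction \ref{conProd} now describes the graded tensor product $\K=\A\otimes_R\Cl$. Here $\Cl$ is the Clifford algebra over $R$ with the basis $u_S$ and the relations $u_j^2=-w_{jj}$, $u_ju_l+u_lu_j=-w_{jl}$.

For $a\in C^s(F_{\supp\alpha})$ give $av^\alpha u_S$ the bidegree $(s+|\alpha|,\,|\alpha|+|S|)$. Then $d$ has bidegree $(1,0)$. Let $\K^+$ be the subcomplex spanned by the terms with $\alpha\neq0$. We regard $\Lc$ as lying in the summand with $\alpha=0$, and write $\wedge$ for the product of $\Lc$.

\begin{lemma}\label{lemIncl}
The inclusion $\Lc\subset\K$ is a quasi-isomorphism of bigraded complexes.
\end{lemma}

\begin{proof}
An element of $\K$ is a cochain whose value on $\sigma$ lies in $\ko[v_i\mid i\in I(\sigma)]\otimes\Lambda^*$. Since $\iota_i$ vanishes on $\Hc^*(\sigma)$ for $i\in I(\sigma)$, the inclusion is a chain map. Filter by the dimension of $\sigma$ and apply Lemma \ref{lemKoszul}.
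\end{proof}

\begin{prop}\label{propHalf}
If $2$ is invertible in $\ko$, then $H^*(X;\ko)\cong H(\Lc)$ as algebras.
\end{prop}

\begin{proof}
Use the twisting data of Remark \ref{remHalf}. Then $\Cl$ is the Clifford algebra of the quadratic form $\chi\mapsto-\frac12\sum_i\langle\chi,\lambda_i\rangle^2v_i$. It acts on $R\otimes\Lambda^*$ by
\[
\chi\cdot y=\chi\wedge y-\tfrac12\sum_i\langle\chi,\lambda_i\rangle v_i\,\iota_iy .
\]
Consider Chevalley's symbol map $\psi\colon\Cl\to R\otimes\Lambda^*$, $\psi(g)=g\cdot1$. It is $R$-linear, preserves the total degree, and is unitriangular in the basis $u_S$, hence bijective. It commutes with each $\iota_i$, because on both sides the commutator of $\iota_i$ with the action of $\chi$ is $\langle\chi,\lambda_i\rangle$. So $\psi$ induces an automorphism of the complex $\K$. Let $\circ$ be the product obtained by transporting $*$ along it.

Set $v_i=0$ for $i\notin I$. Then every $\chi\in M_I$ acts by exterior multiplication, so $y\circ y'=y\wedge y'$ for $y\in\Lambda^*M_I$. The value of a product of cochains on $\sigma$ is computed after this substitution with $I=I(\sigma)$, and the values of elements of $\Lc$ on the faces of $\sigma$ lie in $\Hc^*(\sigma)$. Hence $\circ$ and $\wedge$ coincide on $\Lc$. Apply Theorem \ref{thmRing} and Lemma \ref{lemIncl}.
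\end{proof}

\begin{prop}\label{propAcyclicRing}
If the proper faces of $Q$ are acyclic, then $H(\Lc)\to H(\K)$ is an isomorphism of algebras for every $\ko$.
\end{prop}

\begin{proof}
We need two vanishing statements. First, $H^{p,q}(\K^+)=0$ for $p>q$. Indeed, for $\alpha\neq0$ the components of $F_{\supp\alpha}$ are acyclic. So the $\delta$-cohomology of $\K^+$ lies in the part with $s=0$, where $p=|\alpha|\leqslant q$.

Second, $H^p(\dd Q;\Hc^q)=0$ for $p<q$. To see this, filter $\dd Q$ by the subcomplexes $Q_k$. A face $F$ of dimension $k$ contributes $H^*(F,\dd F)\otimes\Lambda^qM_{I(F)}$. This group is concentrated in degree $k$, and it vanishes for $k<q$ since $M_{I(F)}$ has rank $k$.

Let $y,y'\in\Lc$ be cocycles of bidegrees $(p,q)$ and $(p',q')$. Each Clifford relation replaces two letters $u$ by one letter $v$. Hence
\[
y*y'=y\wedge y'+\sum_{h\geqslant1}y_h,
\]
where $y_h\in\K^+$ has bidegree $(p+p'+h,\,q+q'-h)$. Every $y_h$ is a cocycle, since $d$ is homogeneous. If $p\geqslant q$ and $p'\geqslant q'$, then all $y_h$ are coboundaries by the first statement. Otherwise the second statement allows us to replace one of $y,y'$ by a cohomologous cocycle vanishing on $\dd Q$. Such a cocycle is annihilated by all $v_i$, so $y_h=0$.
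\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBigraded}]
The decomposition of cohomology follows from Theorem \ref{thmRing} and Lemma \ref{lemIncl}. Over $\Zo$ it shows that the free complexes $C_*(X)$ and $\bigoplus_qC_{*-q}(Q;\Hc_q)$ have isomorphic cohomology. Their homology is finitely generated, so they are chain homotopy equivalent. This gives the decomposition of homology over any $\ko$. Part (2) follows from Propositions \ref{propHalf} and \ref{propAcyclicRing}.
\end{proof}

\section{Cycles for an arbitrary Euler class}\label{SecCycles}

In this section $Q$ is orientable, its proper faces are acyclic, and the coefficients are integers. We use the notation of subsection \ref{subsecAcyclic}.

\subsection{Lifting cycles to $Y$}

For a proper face $F$ let $\Ic_q(F)$ be the kernel of the surjection $\Lambda_q\to H_q(T/T_{I(F)})$. The groups $C_p(\Ic_q)=\bigoplus_{\dim F=p}[F]\otimes\Ic_q(F)$ form a subcomplex of $C_*\otimes\Lambda_q$. The next lemma is due to Ayzenberg (see \cite{Ay0} and \cite[Prop.\,2.7]{Ay}); we include a short proof over $\Zo$.

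\begin{lemma}\label{lemVanish}
$H_p(C_*(\Ic_q))=0$ for $p\geqslant q$.
\end{lemma}

\begin{proof}
The dual of Lemma \ref{lemKoszul} is a resolution of $\Ic_q(F)$, natural in $F$. Its term of degree $s-1$, for $1\leqslant s\leqslant q$, is the sum of copies of $\Lambda_{q-s}$ over all $\alpha$ with $|\alpha|=s$ and $\supp\alpha\subset I(F)$. Summing over the faces, we resolve $C_*(\Ic_q)$ by the complexes $\bigoplus_{|\alpha|=s}C_*^\alpha\otimes\Lambda_{q-s}$, where $C_*^\alpha\subset C_*$ is spanned by the faces contained in $F_{\supp\alpha}$. These complexes have homology only in degree $0$. So the homology of $C_*(\Ic_q)$ lies in degrees at most $q-1$.
\end{proof}

Let $G_*(l,k)$ be the homology of the mapping cone of $C_*(Y_l,Y_k)\to C_*(X_l,X_k)$, indexed so that there is an exact sequence
\begin{equation}\label{eqG}
\ldots\to G_r(l,k)\to H_r(Y_l,Y_k)\to H_r(X_l,X_k)\to G_{r-1}(l,k)\to\ldots
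\end{equation}
We have $G_*(n,n-1)=0$, since $f$ is a homeomorphism over the interior of $Q$. The bundle $Y$ is trivial over each proper face. Hence for $p<n$
\begin{equation}\label{eqGone}
G_{p+q}(p,p-1)=C_p(\Ic_q)\subset C_p\otimes\Lambda_q=H_{p+q}(Y_p,Y_{p-1}),
\end{equation}
and the connecting maps between these groups are $\dd\otimes1$, whatever the Euler class is.

\begin{lemma}\label{lemLift}
Let $-1\leqslant k\leqslant n-1$.
\begin{enumerate}
\item The composition $G_r(n,k)\to H_r(Y,Y_k)\to H_{r-1}(Y_k,Y_{k-1})$ is injective for $r\leqslant2k+2$.
\item The map $f_*\colon H_r(Y,Y_k)\to H_r(X,X_k)$ is surjective for $r\leqslant2k+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The filtration by the $Q_p$ gives a spectral sequence converging to $G_*(n,k-1)$, with $E^2_{p,q}=H_p(C_*(\Ic_q))$ for $p\geqslant k+1$. If $p\geqslant k+1$ and $p+q\leqslant2k+2$, then $q\leqslant p$, and this group vanishes by Lemma \ref{lemVanish}. Thus $G_r(k,k-1)\to G_r(n,k-1)$ is surjective for $r\leqslant 2k+2$. By the exact sequence of the triple, $G_r(n,k)\to G_{r-1}(k,k-1)$ is injective. Together with \eqref{eqGone} this proves (1). Part (2) follows from (1) and \eqref{eqG}.
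\end{proof}

\subsection{Generators and relations}

\begin{proof}[Proof of Theorem \ref{thmCycles}]
(1) Since $\dim X_{k-1}\leqslant r-2$, we have $H_r(X)=H_r(X,X_{k-1})$. By Lemma \ref{lemLift}(2), applied to $k-1$, the map $f_*\colon H_r(Y,Y_{k-1})\to H_r(X)$ is surjective. If $k=n$, both sides of the required isomorphism vanish, so let $k<n$.

For dimension reasons $H_{2k}(X_k)=H_{2k}(X_k,X_{k-1})=V_k$ and $H_{2k+1}(X_k)=0$. So $\Face_r$ is the image of $H_r(X_k)$, which is the kernel of $H_r(X)\to H_r(X,X_k)$. Take $y\in H_r(Y,Y_{k-1})$, and let $\bar y$ be its image in $H_r(Y,Y_k)$. Then $f_*y\in\Face_r$ if and only if $f_*\bar y=0$. In this case $\bar y$ comes from $G_r(n,k)$. Its boundary in $H_{r-1}(Y_k,Y_{k-1})$ is zero by the exact sequence of the triple, so $\bar y=0$ by Lemma \ref{lemLift}(1). Thus $f_*y\mapsto\bar y$ induces the required isomorphism.

(2) The relations on face classes form the image of $H_{2k+1}(X,X_k)\to V_k$. By Lemma \ref{lemLift}(2), this is the image of
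\[
H_{2k+1}(Y,Y_k)\longrightarrow H_{2k}(Y_k,Y_{k-1})=C_k\otimes\Lambda_k\stackrel{\varrho}{\longrightarrow}V_k .
\]
The image of the first arrow consists of cycles of $C_*\otimes\Lambda_k$. It contains all boundaries, which come from $H_{2k+1}(Y_{k+1},Y_k)$. Passing to homology classes gives the connecting homomorphism of the statement, with an image $W_k\subset H_k(\dd Q)\otimes\Lambda_k$. Now apply Proposition \ref{propAy}.

(3) Here the relations come from $H_{2n-1}(X,X_{n-1})\cong H_{2n-1}(Y,\dd Y)\cong H^1(Y)$. The coefficient of $[X_{F_i}]$ in the relation given by a class in $H^1(Y)$ is, up to a common sign, its value on a meridian of $X_{F_i}$. This meridian is the loop $\lambda_i$ in a free orbit. By the Serre spectral sequence, the image of $H^1(Y)\to H^1(T)$ consists of the classes $\chi$ with $\langle\chi,[c]\rangle=0$.

(4) The argument of \cite[Prop.\,6.3]{Ay} applies. The intersection of $[X_F]$ with any class lies in the image of $H_*(X_F)$. If $F$ is proper, then all its faces, including $F$, are acyclic. Hence $H_*(X_F)$ is spanned by face classes \cite{MP}, \cite[Lm.\,3.5]{Ay}.
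\end{proof}

\begin{rem}\label{remTrivial}
Let $k<n$. The image of $H_p(Q,Q_{k-1})\to H_p(Q,Q_k)$ is $H_p(Q)$ for $p>k$, and $H_p(Q,\dd Q)$ for $p\leqslant k$. So for $Y=Q\times T$ Theorem \ref{thmCycles}(1) becomes
\[
H_r(X)/\Face_r\cong\bigoplus_{\substack{p+q=r\\ p>q}}H_p(Q)\otimes\Lambda_q\ \oplus\bigoplus_{\substack{p+q=r\\ p\leqslant q}}H_p(Q,\dd Q)\otimes\Lambda_q .
\]
These are the spine and the diaphragm classes of \cite{Ay}. Likewise, $W_k$ becomes $\ker(H_k(\dd Q)\to H_k(Q))\otimes\Lambda_k$, as in \cite[Prop.\,4.1]{Ay}.
\end{rem}

\section{Examples}\label{SecExamples}

\subsection{The twisting is necessary}

This is a closed $4$-dimensional version of an example in \cite[\S1]{Fr21}. Let $Q=S^1\times[0,1]$, $\lambda_1=(1,0)$, $\lambda_2=(1,2)$ and $c=0$, so that $X=S^1\times\mathbb{RP}^3$. Take $\ko=\Zo/2$. Then $du_1=v_1+v_2$, $du_2=0$, and $u_2*u_2=v_2$ is not a coboundary. On the other hand, the degree one part of $\bigoplus H^p(Q;\Hc^q)$ is spanned by $u_2$ and $H^1(Q)$, and all its elements have zero square. So the two algebras of Theorem \ref{thmBigraded}(2) are not isomorphic.

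Replacing $\lambda_2$ by $(1,0)$ gives $X=T^2\times S^2$, which has a different cohomology ring modulo $2$. The equivariant cohomology modulo $2$, as an algebra over $H^*(BT;\Zo/2)$, stays the same.

The Euler class twists the product in a similar way. Let $Q=S^2$ and $c=(2b,0)$, where $b$ represents a generator of $H^2(S^2;\Zo)$. Modulo $2$ we have $du_1=0$ and $u_1*u_1=\binom{2b}{2}=b$, in agreement with $X=\mathbb{RP}^3\times S^1$.

\subsection{Cylinders over $3$-manifolds}

Let $\Sigma$ be a closed connected orientable $3$-manifold, $Q=\Sigma\times[0,1]$ and $n=4$. Divide each boundary component into the cells dual to the barycentric subdivision of a triangulation. If the facet $F_i$ is dual to the barycenter of an $s$-simplex, let $\lambda_i$ be the basis vector $e_{s+1}$. Then \eqref{eqStar} holds and all proper faces are balls.

\textbf{(1) The Euler class changes the relations.} Let $\Sigma=S^1\times S^2$ and $[c]=b\otimes e_1$, where $b$ generates $H^2(Q;\Zo)$. By Theorem \ref{thmCycles}(3), $\Face_6$ has rank $m-3$. So it is not a quotient of $(\Zo[S_Q]/\Theta)_2$, which has rank $m-4$. In dimension $2$ a new relation appears. By the Serre spectral sequence of $Y$, the group $W_1$ is the preimage of $[c]\frown H_3(Q)$ under $H_1(\dd Q)\otimes\Lambda_1\to H_1(Q)\otimes\Lambda_1$. It has rank $5$, against $4$ for the trivial bundle.

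\textbf{(2) Face classes need not split off.} Let $\Sigma=\mathbb{RP}^3$ and $c=0$. By Remark \ref{remTrivial},
\[
H_3(X)\cong H_3(Q)\oplus\bigl(H_1(Q,\dd Q)\otimes\Lambda_2\bigr)\cong\Zo^7 .
\]
Hence $H_4(X)\cong H^4(X)$ has no torsion. But $H_4(X)/\Face_4$ contains $H_2(Q,\dd Q)\otimes\Lambda_2\cong(\Zo/2)^6$. Thus the extension of diaphragm classes by face classes does not split over $\Zo$. This corrects the last assertion of \cite[Prop.\,5.6]{Ay}.

\begin{thebibliography}{99}

\bibitem{Ay0} A.~Ayzenberg, \emph{Homology of torus spaces with acyclic proper faces of the orbit space}, arXiv:1405.4672.

\bibitem{Ay} A.~Ayzenberg, \emph{Homology cycles in manifolds with locally standard torus actions}, Homology Homotopy Appl. 18 (2016); arXiv:1502.01130. References are to the arXiv version of February 2015.

\bibitem{AMPZ} A.~Ayzenberg, M.~Masuda, S.~Park, H.~Zeng, \emph{Cohomology of toric origami manifolds with acyclic proper faces}, J. Symplectic Geom. 15 (2017); arXiv:1407.0764.

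\bibitem{DJ} M.~Davis, T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{EM} S.~Eilenberg, J.\,C.~Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. 40 (1966), 199--236.

\bibitem{Fr06} M.~Franz, \emph{The integral cohomology of toric manifolds}, Proc. Steklov Inst. Math. 252 (2006), 53--62.

\bibitem{Fr21} M.~Franz, \emph{The cohomology rings of smooth toric varieties and quotients of moment-angle complexes}, Geom. Topol. 25 (2021); arXiv:1907.04791.

\bibitem{GM} V.\,K.\,A.\,M.~Gugenheim, J.\,P.~May, \emph{On the theory and applications of differential torsion products}, Mem. Amer. Math. Soc. 142 (1974).

\bibitem{Jo} F.\,E.\,A.~Johnson, \emph{On the triangulation of stratified sets and singular varieties}, Trans. Amer. Math. Soc. 275 (1983), 333--343.

\bibitem{KS} T.~Kadeishvili, S.~Saneblidze, \emph{A cubical model for a fibration}, J. Pure Appl. Algebra 196 (2005), 203--228.

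\bibitem{MP} M.~Masuda, T.~Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. 43 (2006), 711--746.

\bibitem{May} J.\,P.~May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{SS} S.~Sarkar, D.~Stanley, \emph{Cohomology rings of a class of torus manifolds}, arXiv:1807.03830.

\bibitem{So} G.~Solomadin, \emph{Rational cohomology of toric diagrams}, arXiv:2401.14146.

\bibitem{ST} G.~Solomadin, A.~Touz\'e, \emph{On formality of diagrams of Eilenberg--MacLane spaces}, arXiv:2604.22435.

\bibitem{Wei} Y.~Wei, \emph{Equivariant cohomology rings and their $H^*(BT^n;\Zo)$-module structures of locally standard $T^n$-manifolds}, arXiv:2611.38778.

\bibitem{XZ} Y.~Xiong, H.~Zeng, \emph{Equivariant cohomology ring of open torus manifolds with locally standard actions}, preprint, 2023.

\bibitem{Yo} T.~Yoshida, \emph{Local torus actions modeled on the standard representation}, Adv. Math. 227 (2011), 1914--1955.

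\bibitem{Yu} L.~Yu, \emph{A generalization of moment-angle manifolds with non-contractible orbit spaces}, Algebr. Geom. Topol. 24 (2024); arXiv:2011.10366.

\end{thebibliography}

\end{document}
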